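\documentclass[aps,prl,onecolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\re}{\mathop{\rm Re}}

\begin{document}

\title{Criticality without latent heat in square Artificial Spin-Ice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the sixteen-vertex model of square artificial spin-ice (ASI) has no latent heat for any weights with $a=b\ge e\ge d$, a range that includes those fitted to as-grown samples. At every temperature the periodic equilibrium states are mixtures of two states related by arrow reversal, and the vertex densities are continuous. The paramagnetic phase ends at a critical point where the staggered susceptibility and the correlation length diverge. For the experimental weights this point satisfies $0.70<\beta_c\epsilon_0<1.41$. The proofs rest on a Lee-Yang property that survives both frustration and small perturbations of either sign. The vanishing of the order parameter at $\beta_c$ and the values of the exponents remain unproved.
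\end{abstract}

\maketitle

When the interactions on an elementary unit of a magnet cannot all be satisfied, its ordering is hard to foresee. Frustration can suppress order, sustain extended critical phases, or make a transition discontinuous~\cite{Balents}. It also removes the correlation inequalities on which most of the rigorous theory of ferromagnets is built. \emph{Spin-ice} is among the simplest systems in which these difficulties arise.

In \emph{artificial spin-ice} (ASI) the spins are magnetic nano-islands whose orientations can be imaged one by one~\cite{Wang}. Square arrays that thermalize during growth develop antiferromagnetic (AF) domains~\cite{Morgan}. Levis, Cugliandolo, Foini and Tarzia~\cite{Levis} reproduced the vertex densities of such arrays with the \emph{sixteen-vertex model}. Using Monte Carlo simulations and a Bethe-Peierls approximation, they found a second-order transition from a paramagnetic (PM) to an AF phase at $\beta_c\epsilon_0=1.204\pm0.008$ (see also~\cite{Foini}). Critical scattering has since been observed in square ASI~\cite{Sendetskyi}. Continuity is not automatic, however: another island geometry displays tricritical behavior~\cite{Museur}.

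The exact and rigorous results known to us do not reach the experimental weights. They concern the six- and eight-vertex limits~\cite{LiebWu,SixV}, special solvable families~\cite{Solvable}, and weak perturbations of the Ising model~\cite{Weak}. For Ising ferromagnets, the absence of latent heat follows from the classification of translation-invariant states~\cite{States}, whose proofs use Griffiths or FKG inequalities. In ASI the frustrating coupling is about $70\%$ of the ordering one, and those proofs do not apply.

In this letter we prove that the model has no latent heat and that its PM phase ends at a true critical point. No small parameter is used. Our tool is the Lee-Yang theorem~\cite{LeeYang}, in the form developed by Asano and Ruelle~\cite{Asano,Ruelle}. It has been extended to several vertex and multi-spin models, where it excludes transitions at nonzero field~\cite{Multi}. Its relation to the order of the thermal transition has been discussed in mean-field theory~\cite{KH}. Here we control the zero-field transition in finite dimension. The key fact, due to Ruelle~\cite{Ruelle}, is that the Lee-Yang weights have a nonempty interior among weights symmetric under spin reversal. We show that ASI lies in this interior near and below its transition, and that phase coexistence with a latent heat is impossible there.

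\paragraph{The model and the results.}
Arrows sit on the edges of $\mathbb Z^2$. Fix one of the two AF ground states and set $\sigma_j=1$ if the arrow on edge $j$ agrees with it, and $\sigma_j=-1$ otherwise. The mean of $\sigma$ is then the staggered magnetization. Label the four spins around a vertex in cyclic order. The vertex weight $W(\sigma_1,\dots,\sigma_4)$ equals $c$ if all four agree, $a\,(=b)$ if two consecutive spins are opposite to the other two, $e$ if one is opposite to the other three, and $d$ if they alternate. The weight of a configuration is the product of its vertex weights. We work in the region
\begin{equation}
{\cal R}:\qquad a\ge e\ge d>0,\qquad c>0 ,
\end{equation}
which contains the whole range $c>a>e>d$ of~\cite{Levis}. With $\beta$ in units of $\epsilon_0^{-1}$, the weights used there for the samples are
\begin{equation}
c=1,\quad a=\exp(-\beta),\quad e=\exp(-r_e\beta),\quad d=\exp(-r_d\beta),
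\label{line}
\end{equation}
where $r_e=(2\sqrt2-1)/(2\sqrt2-2)\simeq2.207$ and $r_d=2\sqrt2/(\sqrt2-1)\simeq6.828$. On this line
\begin{equation}
W\propto\exp\left[J_1(\sigma_1+\sigma_3)(\sigma_2+\sigma_4)-J_2(\sigma_1\sigma_3+\sigma_2\sigma_4)\right],
\qquad J_2=J_1/\sqrt2 ,
\end{equation}
so every triangle of bonds at a vertex is frustrated.

A Gibbs state is \emph{periodic} if it is invariant under $L\mathbb Z^2$ for some $L$. Let $m$ be the largest magnetization per spin of a periodic Gibbs state. By averaging over translations and compactness, it is attained by a translation-invariant one. A function is \emph{even} if it is invariant under $\sigma\to-\sigma$.

\medskip\noindent
{\bf (I)} {\it For all weights in $\cal R$, exactly one periodic Gibbs state $\mu^+$ has magnetization $m$. Every periodic Gibbs state is a mixture of $\mu^+$ and its reversal $\mu^-$. The free energy is continuously differentiable on $\cal R$. The averages of all even local observables, in particular the vertex densities, are continuous on $\cal R$.}
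\medskip

Let $G(j,k)=\mu^+(\sigma_j\sigma_k)$, and let $|j-k|$ be the sup-norm distance between the midpoints of two edges. Define
\begin{equation}
\chi=\sum_k|G(j,k)|,\qquad g(r)=\sup_{|j-k|\ge r}|G(j,k)|,\qquad
\frac1\xi=-\limsup_{r\to\infty}\frac{\ln g(r)}r .
\end{equation}
The PM phase is the set of weights with $\chi<\infty$. Put $\hat a=\max(a/c,d/a)$ and $\hat e=\max(e/c,d/e)$.

\medskip\noindent
{\bf (II)} {\it In $\cal R$, if $c<2a+d$ the Gibbs state is unique and $G$ decays exponentially. If $3(\hat a+2\hat e)<1$, then $m>0$ and $\chi=\infty$.}

\medskip\noindent
{\bf (III)} {\it The PM phase is open in $\cal R$, and $G$ decays exponentially throughout it. At every point of $\cal R$ outside it, $g(L)\ge(8L+4)^{-2}$ for all integers $L\ge1$. PM weights at a small distance $\delta$ from a boundary point of the phase in $\cal R$ satisfy
\begin{equation}
\chi\ge\frac1{16}\ln\frac1\delta-C,\qquad
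\xi\ge\frac{1}{C\sqrt{\delta\ln(1/\delta)}} ,
\label{div}
\end{equation}
where $C$ depends only on the boundary point.}
\medskip

On the line~(\ref{line}), let $\beta_c$ be the infimum of the $\beta\ge0$ with $\chi=\infty$. We shall see that $0.70<\beta_c<1.41$. Thus (\ref{div}) holds with $\delta=\beta_c-\beta$, while the energy is continuous at $\beta_c$.

\paragraph{Zeros of the vertex weight.}
We attach two polynomials to a vertex. The first gives the weak-graph expansion~\cite{LiebWu}. One checks on the four vertex types that $8W(\sigma)=p(\sigma)$, with
\begin{gather}
p(x)=w_0+w_1(x_1+x_3)(x_2+x_4)+w_2(x_1x_3+x_2x_4)+w_4x_1x_2x_3x_4, \label{p}\\
w_0=c+d+2a+4e,\quad w_1=c-d,\quad w_2=c+d-2a,\quad w_4=c+d+2a-4e. \nonumber
\end{gather}
The second is defined for any function $V$ of finitely many spins:
\begin{equation}
P_V(z)=\sum_\sigma V(\sigma)\prod_{j:\,\sigma_j=-1}z_j .
\end{equation}
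We call $V$ \emph{strict} if $P_V(z)\ne0$ whenever all $|z_j|\le1$ and at least one $|z_j|<1$. The following alternative covers all of $\cal R$.

\medskip\noindent
{\bf (a)} {\it If $c<2a+d$, then $p$ has no zero in the closed unit polydisc.}

\noindent
{\bf (b)} {\it If $c\ge2a+d$, then all $w_i$ are positive and $W$ is strict.}
\medskip

Both proofs use the Schur-Cohn criterion: a real quadratic $q_0+q_1s+q_2s^2$ has no zero in $|s|\le1$ if $|q_2|<q_0$ and $|q_1|<q_0+q_2$.

To prove (a), take $x_k=\lambda\exp(i\theta_k)$ with $0\le\lambda\le1$, and put $s=\lambda^2\exp(i\sum_k\theta_k/2)$. Then $p=w_0+q_1s+w_4s^2$, where
\[
q_1=4w_1\cos\frac{\theta_1-\theta_3}2\cos\frac{\theta_2-\theta_4}2
+2w_2\cos\frac{\theta_1+\theta_3-\theta_2-\theta_4}2 .
\]
Clearly $|w_4|<w_0$. The four numbers $w_0+w_4\pm4w_1\pm2w_2$ are $8c$, $8d$, $4(2a+c-d)$ and $4(2a+d-c)$. They are positive, so $|q_1|<w_0+w_4$. Hence $|p|$ is bounded below on the compact set $|x_1|=\dots=|x_4|\le1$. Suppose that $r\le1$ were the least radius of a closed polydisc containing a zero. On any smaller polydisc, $|1/p|$ is maximal at a point where all $|x_k|$ are equal. So $1/p$ would be bounded in the open polydisc of radius $r$, a contradiction.

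For (b) we use an observation from~\cite{Ruelle}. Let $V$ be real and even, and suppose that $Q=P_V|_{z_j=0}$ has no zero in the closed unit polydisc. Evenness gives $P_V=Q+z_jQ^\dagger$ with $Q^\dagger(z)=Q(1/z)\prod_{k\ne j}z_k$. Since $|Q^\dagger|=|Q|$ when all $|z_k|=1$, the maximum principle yields
\begin{equation}
|P_V|\ge(1-|z_j|)\,|Q|\qquad\text{on the closed unit polydisc.}
\label{ruelle}
\end{equation}
The four legs of a vertex are equivalent, so it suffices to show that
\[
Q=c+e(z_1+z_2+z_3)+az_2(z_1+z_3)+dz_1z_3+ez_1z_2z_3
\]
has no zero there. By the Grace-Walsh-Szeg\H{o} theorem~\cite{Ruelle}, a symmetric multi-affine polynomial with arguments in a disc takes only values that it takes on the diagonal. We may therefore set $z_1=z_3=u$. Then $Q=Q_0+z_2Q_1$, with $Q_0=c+2eu+du^2$ and $Q_1=e+2au+eu^2$.

When $c\ge2a+d$ we have $w_1\ge2a$, $w_2\ge2d$ and $w_4\ge2d$. Also $d<c$ and $2e<c+d$, so $Q_0\neq0$ for $|u|\le1$. On $|u|=1$, with $y=\re u$,
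\begin{align}
|Q_0|^2-|Q_1|^2&=[(c+d)y+2e]^2+(c-d)^2(1-y^2)-4(a+ey)^2\nonumber\\
&=w_2w_4y^2+4ew_2\,y(1+y)+R\,(1-y^2),
\label{quad}
\end{align}
where $R=(c-d)^2-4a^2+4e^2$. Now
\[
R-2ew_2=(c-d-2a)(c-d+2a-2e)+4e(e-d)\ge0 .
\]
Thus (\ref{quad}) is at least $w_2w_4y^2+2ew_2(1+y)^2$, which is positive. By the maximum principle $|Q_1/Q_0|<1$ on the closed disc, and (b) follows.

We pass from one vertex to many by Asano contraction~\cite{Asano}. If two weights share a spin, the polynomial of their product is obtained by multiplying their polynomials and contracting the two copies $z,z'$ of its variable:
\begin{equation}
q_{00}+q_{10}z+q_{01}z'+q_{11}zz'\ \longmapsto\ q_{00}+q_{11}z .
\label{asano}
\end{equation}
If the left side has no zero for $|z|,|z'|<r$, the right side has none for $|z|<r^2$. The same holds for closed discs. To see this, put $z'=z$ and consider the product of the roots.

Strictness is preserved as well. Write the polynomial of a strict weight as $q_0+q_1z_j$. When the other variables lie in the closed disc, $q_0\ne0$ and $|q_1|\le|q_0|$, and the inequality is strict if one of them lies in the open disc. Joining two strict weights along one spin gives $q_0q_0'+q_1q_1'z_j$, which is therefore strict. Any further shared spin is a contraction within one strict polynomial. Here we use the closed version of (\ref{asano}) if another variable is in the open disc, and the open version otherwise. Adding vertices one at a time, we find that for $c\ge2a+d$
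\begin{equation}
W_\Lambda=\prod_{v\in\Lambda}W_v\quad\text{is strict for every finite connected set $\Lambda$ of vertices.}
\label{block}
\end{equation}
Its arguments are all the spins that touch $\Lambda$. We write $\partial\Lambda$ for those with exactly one endpoint in $\Lambda$.

\paragraph{Density of vertices.}
We now prove (I). For $c<2a+d$ the classification of states follows from the uniqueness in (II), which is proved independently in the next section. We therefore assume $c\ge2a+d$. The idea is to perturb the model so as to favor a hypothetical third phase, and to find that the Lee-Yang property then fails. Selecting phases by perturbations is a classical method~\cite{Gibbs}.

Let $\Lambda$ be an $L\times L$ block of vertices. Let $X$ be the mean of the $n=2L^2$ spins immediately to the right of and above these vertices, and let $\Phi$ be a real function of the spins touching $\Lambda$. Tile an $N\times N$ torus with copies of $\Lambda$, with $N$ a multiple of $2L$. Multiply the weight of each copy by $\exp[n(t\Phi+hX)]$, and call the partition function $Z_N(t,h)$. Up to a nonzero factor, it is the contracted product of the polynomials of $W_\Lambda\exp(nt\Phi)$, evaluated at $z_j=\exp(-2h)$. There are $\kappa,t_0>0$, depending on $L$ and $\Phi$ but not on $N$, such that
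\begin{align}
Z_N(t,h)\ne0&\quad\text{for complex $t,h$ with $|t|<\kappa\re h$ and $\re h<1$;}\label{cone}\\
Z_N(t,h)\ne0&\quad\text{for real $|t|<t_0$ and $\re h>0$, if $\Phi$ is even.}\label{half}
\end{align}

Indeed, by (\ref{block}) the polynomial $Q$ of $W_\Lambda$ satisfies $|Q|\ge q>0$ on the closed unit polydisc. Put $\eta=\re h\in(0,1)$. By (\ref{ruelle}), $|P_{W_\Lambda}|\ge q\eta/4$ when all $|z_j|\le\exp(-\eta/2)$. The factor $\exp(nt\Phi)$ changes this polynomial by $O(|t|)$, so it creates no zero there if $|t|<\kappa\eta$ with $\kappa$ small. After contraction there is no zero for $|z_j|\le\exp(-\eta)$, which gives (\ref{cone}). This is a quantitative form of the familiar analyticity at nonzero field~\cite{LP}. For even $\Phi$ and small real $t$, the perturbed block weight is real and even, and its $Q$ is still free of zeros. Then (\ref{ruelle}) and contraction give (\ref{half}).

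Let ${\cal G}_L$ be the set of $L\mathbb Z^2$-invariant Gibbs states of the \emph{unperturbed} model. These states are exactly the tangent functionals to the pressure~\cite{Gibbs}. For real $t,h$, its one-sided derivative is therefore
\begin{equation}
F(t,h):=\lim_{s\downarrow0}\lim_{N\to\infty}\frac{1}{2N^2s}\ln\frac{Z_N(st,sh)}{Z_N(0,0)}
=\max_{\mu\in{\cal G}_L}\left[t\mu(\Phi)+h\mu(X)\right].
\label{F}
\end{equation}
For complex arguments, the real part of the expression under the limits is at most $|t|\max|\Phi|+|h|$.

We use Vitali's theorem in the following form. Consider holomorphic functions on a convex domain, real at its real points, whose real parts have a common locally bounded upper bound. If they converge to finite limits on a nonempty open set of real points, they converge on the whole domain to a holomorphic function. (Apply the theorems of Montel and Hurwitz to their exponentials.) Applying this to both limits in (\ref{F}), we obtain two facts. By (\ref{cone}), $F$ is analytic near $(t,h)=(0,1/2)$. By (\ref{half}), if $\Phi$ is even then $F(1,\cdot)$ extends holomorphically to $\re h>0$, with
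\begin{equation}
\re F(1,h)\le\max|\Phi|+|h| .
\label{bound}
\end{equation}
Neither this half-plane nor the bound depends on $t_0$. This is what will allow us to let $L\to\infty$.

\emph{First, only one periodic state has magnetization $m$.} If $\mu\in{\cal G}_L$ has $\mu(X)=m$, then $F(t,1/2)\ge F(0,1/2)+t\mu(\Phi)$ for both signs of $t$. Hence $\mu(\Phi)=\partial_tF(0,1/2)$. Given two such periodic states, take $L$ to be a large multiple of their periods. Any local observable is then a translate of some $\Phi$ by a common period, so the states coincide. The resulting state $\mu^+$ has all the symmetries of the lattice. Likewise, $\mu^-$ is the only periodic state with magnetization $-m$.

\emph{Second, no ergodic state has a magnetization strictly between $-m$ and $m$.} With $y_+=\max(y,0)$, choose the even perturbation
\begin{equation}
\Phi=(m-|X|)_+ ,
\end{equation}
and write $F_L(h)=F(1,h)$. Pointwise, $\Phi+X\le m+(X-m)_+$. Using this for the upper bound and $\mu^+$ for the lower bound in (\ref{F}), we get
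\begin{equation}
mh\le F_L(h)\le mh+\varepsilon_L\quad\text{for }h\ge1,\qquad
\varepsilon_L=\max_{\mu\in{\cal G}_L}\mu\big((X-m)_+\big).
\label{squeeze}
\end{equation}
Moreover $\varepsilon_L\to0$. To see this, let $f(h)$ be the pressure per spin in a field, so that $f'(0^+)=m$. Boundary conditions change the logarithm of a block partition function by $O(L)$. Chebyshev's inequality therefore gives, for every Gibbs state and all $\eta,\epsilon>0$,
\[
\mu(X>m+\epsilon)\le\exp\left\{-n\left[\eta(m+\epsilon)-f(\eta)+f(0)\right]+o(n)\right\},
\]
with an error uniform in $\mu$. The square bracket is positive for small $\eta$.

Thus $F_L(h)\to mh$ for $h\ge1$. By (\ref{bound}) and Vitali's theorem, $F_L(h)\to mh$ for \emph{every} $h>0$. Let $\nu$ be a Gibbs state invariant and ergodic under $L_0\mathbb Z^2$, with magnetization $m_\nu$. Let $L\to\infty$ through multiples of $L_0$. The ergodic theorem gives $\nu(\Phi)\to(m-|m_\nu|)_+$, and (\ref{F}) gives
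\[
(m-|m_\nu|)_++hm_\nu\le mh\qquad\text{for all }h>0 .
\]
Letting $h\downarrow0$ we find $|m_\nu|=m$, so $\nu$ is $\mu^+$ or $\mu^-$. The ergodic components of a periodic Gibbs state are Gibbs states~\cite{Gibbs}, and the classification follows.

All periodic states consequently agree on even observables. If a sequence of weights converges in $\cal R$, every limit point of the corresponding states $\mu^+$ is a translation-invariant Gibbs state for the limiting weights. Even averages are therefore continuous. The one-sided derivatives of the pressure with respect to $\ln a$, $\ln c$, $\ln d$ and $\ln e$ are given by vertex densities in translation-invariant Gibbs states. They thus coincide and are continuous, which completes the proof of (I). The same compactness argument shows that even averages on a torus converge to those of $\mu^+$.

\paragraph{Phases and phase transition.}
We turn to (II). Let $c<2a+d$. By (a) and compactness, $p$ has no zero in a closed polydisc of some radius $\rho>1$. We contract these polynomials, a standard way to locate the zeros of vertex models~\cite{Asano,Holant}.

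Take a box $\Lambda$ with arbitrary fixed spins on $\partial\Lambda$. Split each interior spin into two copies $\sigma,\sigma'$, one for each endpoint, and couple them by the factor $1+\tau\sigma\sigma'$. At $\tau=1$ this is the original model, and at $\tau=0$ the vertices are independent. Summing over the two copies performs the contraction (\ref{asano}) on $\prod_vp$ and sets the new variable equal to $\tau$. The boundary variables take the values $\pm1$. The partition function therefore has no zero for $|\tau|\le\rho$.

Given a set $U$ of interior spins, insert a factor $1+\lambda_j\sigma_j$ at one endpoint of each $j\in U$. For complex $|\lambda_j|\le\lambda_0$, with $\lambda_0$ depending only on the weights, the modified vertex polynomials still have no zero in the polydisc of radius $\rho$. The same is then true of the partition function. Setting all $\lambda_j$ equal and taking the product of the roots, we obtain
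\begin{equation}
|\langle\sigma_U\rangle_\tau|\le\lambda_0^{-|U|}\quad\text{for }|\tau|\le\rho,\qquad \sigma_U=\prod_{j\in U}\sigma_j .
\end{equation}
By the linked-cluster expansion around $\tau=0$, the coefficient of $\tau^r$ involves only vertices within $r$ steps of those carrying $U$. The difference of $\langle\sigma_U\rangle_\tau$ between two boundary conditions thus vanishes to order at least ${\rm dist}(U,\partial\Lambda)-O(1)$. By Schwarz's lemma it is $O(\rho^{-{\rm dist}(U,\partial\Lambda)})$ at $\tau=1$. The Gibbs state is therefore unique, and it has zero magnetization. The same argument applies to $\langle\sigma_j\sigma_k\rangle_\tau-\langle\sigma_j\rangle_\tau\langle\sigma_k\rangle_\tau$, which vanishes to order at least $|j-k|-O(1)$. It gives $G(j,k)=O(\rho^{-|j-k|})$.

For the ordered phase we use a Peierls argument. Join each vertex to the centers of its four faces. The segments form a diagonal square lattice with one spin in each cell, and we call a segment a \emph{wall} if it separates opposite spins. A vertex has weight $c$ if it meets no wall, $a$ if it meets two collinear walls, $e$ if it meets two perpendicular walls, and $d$ if it meets four.

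Reversing the spins inside a simple cycle of walls erases that cycle. At a vertex where the cycle goes straight, this changes $a\to c$ or $d\to a$. At a turn it changes $e\to c$ or $d\to e$. The ratio of the old weight to the new one is thus at most a product of factors $\hat a$ and $\hat e$. A cycle alternates between vertices and face centers. It has three continuations at a face center, and one straight and two turning continuations at a vertex. The sum of these products, over cycles with $r$ vertices that surround a given cell, is therefore at most ${\rm const}\times r^2[3(\hat a+2\hat e)]^r$.

Assume $3(\hat a+2\hat e)<1$, and impose $+$ boundary conditions on a large box. Let $E^\pm$ be the event that all spins touching a given $K\times K$ block inside it equal $\pm1$. On $E^-$, the outer boundary of the cluster of negative cells containing the block is a simple cycle of walls. Erasing it produces a configuration in $E^+$. The length of this cycle grows with $K$, so for large fixed $K$
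\[
{\rm Prob}(E^-)\le\tfrac12{\rm Prob}(E^+),
\]
uniformly in the box and in the position of the block. Averaging over translations gives a translation-invariant Gibbs state that obeys this inequality. Since $E^+$ has positive probability, this state is not symmetric under reversal. If $m$ were zero, (I) would give $\mu^+=\mu^-$ and every periodic state would be symmetric. Hence $m>0$. Finally $m^2\le\mu^+(X^2)\le\chi/n$ for all $L$, so $\chi=\infty$. This proves (II).

On the line (\ref{line}), $2a+d$ and $a+2e$ decrease with $\beta$. Also $cd\le e^2\le a^2$, so that $\hat a=a$ and $\hat e=e$. At $\beta=0.70$ we have $2a+d\simeq1.0016>1$, and at $\beta=1.41$ we have $3(a+2e)\simeq0.9995<1$. Therefore
\begin{equation}
0.70<\beta_c<1.41 ,
\end{equation}
and there is AF order for all $\beta\ge1.41$. The numerical value of~\cite{Levis} lies in this window.

\paragraph{Correlation functions.}
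For ferromagnets, statements like (III) follow from the Simon-Lieb inequality~\cite{Simon}. We derive a weaker substitute from the location of the zeros. Its algebraic core, Eq.~(\ref{exchange}) below, is an exchange inequality of the kind known for stable polynomials~\cite{Exchange}.

Assume $c\ge2a+d$. Let $\Lambda=\Lambda_L=[-L,L]^2$ with $L\ge1$, so that $|\partial\Lambda|=8L+4$, and let $j$ be the edge from $(0,0)$ to $(1,0)$. For a set $S$ of spins touching $\Lambda$, put $A(S)=\sum_\sigma\sigma_SW_\Lambda(\sigma)$. Expanding each vertex by (\ref{p}) and using (b), we see that $A(S)\ge0$. By evenness, $A(S)=0$ for odd $|S|$. Furthermore
\begin{equation}
\sum_SA(S)\prod_{k\in S}x_k=\prod_k(1+x_k)\;P_{W_\Lambda}\!\left(\frac{1-x}{1+x}\right)\ne0
\quad\text{if all }\re x_k>0 .
\label{hurwitz}
\end{equation}
We claim that for all $S,T\subset\partial\Lambda$,
\begin{equation}
A(S\cup j)\,A(T)\le\Big[\sum_{k\in\partial\Lambda}A(S\triangle k)\Big]
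\Big[\sum_{k\in\partial\Lambda}A\big((T\triangle k)\cup j\big)\Big],
\label{exchange}
\end{equation}
where $\triangle$ denotes symmetric difference.

We may suppose that the left side is positive, so that $D=S\triangle T$ has odd size. In (\ref{hurwitz}), replace $x_k$ by $1/x_k$ and multiply by $x_k$, for each $k\in T$. Then set the variables outside $D\cup j$ to zero. The constant term is now $A(T)>0$, so by Hurwitz's theorem there is still no zero when the remaining variables have positive real parts. Putting $x_k=s$ for $k\in D$ gives $A_0(s)+x_jA_1(s)$, where
\[
A_0(s)=\sum_{U\subset D}A(T\triangle U)\,s^{|U|},\qquad
A_1(s)=\sum_{U\subset D}A\big((T\triangle U)\cup j\big)\,s^{|U|}.
\]
For $\re s>0$ we have $A_0\ne0$, again by Hurwitz's theorem. The ratio $\varphi=A_1/A_0$ has $\re\varphi\ge0$ there, since otherwise $x_j=-1/\varphi$ would be a forbidden zero. The Schwarz-Pick lemma gives $|\varphi'(s)|\le\varphi(s)/s$ for $s>0$. Hence $\varphi(s)/s$ is nonincreasing and, as $\varphi(0)=0$, it is at most $\varphi'(0)$. This reads
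\[
A_1(s)\,A(T)\le sA_0(s)\sum_{k\in D}A\big((T\triangle k)\cup j\big).
\]
Divide by $s^{|D|}$ and let $s\to\infty$. We obtain (\ref{exchange}) with both sums restricted to $D$, and the remaining terms are nonnegative.

Now place $\Lambda$ in a large torus, and let $l$ be a spin that does not touch it. Define $B(S)\ge0$ in the same way as $A(S)$, from the vertices outside $\Lambda$. Define $B'(S)\geq0$ likewise from a second set of weights in $\cal R$, whose coefficients $w_i'$ are positive. Writing $\delta_{\sigma\sigma'}=(1+\sigma\sigma')/2$ on $\partial\Lambda$ gives, for instance,
\[
Z\langle\sigma_j\sigma_l\rangle=2^{-|\partial\Lambda|}\sum_{S\subset\partial\Lambda}A(S\cup j)B(S\cup l).
\]
Multiply (\ref{exchange}) by $B(S\cup l)B'(T)$ and sum over $S$ and $T$. The result is
\begin{equation}
\langle\sigma_j\sigma_l\rangle\le\Big[\sum_{k\in\partial\Lambda}\langle\sigma_j\sigma_k\rangle_{\rm mix}\Big]
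\Big[\sum_{k\in\partial\Lambda}\langle\sigma_k\sigma_l\rangle\Big],
\end{equation}
where the mixed average has the original weights in $\Lambda$ and the primed ones outside. Its numerator and denominator are sums of positive terms, each with one factor $w_i$ or $w_i'$ per vertex. Using primed weights in $\Lambda$ as well therefore changes it by a factor at most $\exp(2\Delta|\Lambda|)$, where $\Delta=\max_i|\ln(w_i/w_i')|$. By (I) we may pass to infinite volume:
\begin{equation}
G(j,l)\le\exp\left[2\Delta(2L+1)^2\right]\Gamma_L'\max_{k\in\partial\Lambda_L}G(k,l),\qquad
\Gamma'_L=(8L+4)\sum_{k\in\partial\Lambda_L}G'(j,k).
\label{simon}
\end{equation}

All edges are equivalent under lattice symmetries, and $L\le|j-k|\le L+1$ for $k\in\partial\Lambda_L$. If the prefactor in (\ref{simon}) is some $\vartheta<1$, then $g(r)\le\vartheta\,g(r-L-1)$ for $r>L+1$, and $G$ decays exponentially. Conversely, if $G$ does not decay exponentially, then
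\begin{equation}
\sum_{k\in\partial\Lambda_L}G'(j,k)\ge\frac{\exp[-2\Delta(2L+1)^2]}{8L+4}\qquad\text{for all }L\ge1 .
\label{crit}
\end{equation}

The first assertions of (III) follow, since (II) covers the weights with $c<2a+d$. Take the primed weights equal to the original ones. If $G$ does not decay exponentially, (\ref{crit}) gives $g(L)\ge(8L+4)^{-2}$. Summing over the disjoint sets $\partial\Lambda_L$ also gives $\chi=\infty$. So $\chi<\infty$ is equivalent to exponential decay. Next, if the primed weights are PM with $c'\ge2a'+d'$, then $\Gamma'_L<1$ for some $L$. Every nearby point of $\cal R$ is then PM, by (\ref{simon}) or by (II). The PM phase is thus open.

A boundary point of the phase is therefore not PM, and by (II) it has $c\ge2a+d$. Take it as the original weights, and take primed PM weights at a small distance $\delta$. The $w_i$ are positive, so $\Delta=O(\delta)$. Summing (\ref{crit}) over $L$ gives the bound on $\chi$ in (\ref{div}).

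For the bound on $\xi$ we use reflection positivity~\cite{FILS}. Cut an even torus along two opposite lines that pass through edge midpoints and lie between rows, or between columns, of vertices. Given the spins on these lines, the two halves are independent mirror images. If $j$ and $k$ lie in opposite closed halves, the Cauchy-Schwarz inequality gives $G(j,k)^2\le G(j,\bar\jmath)$, where $\bar\jmath$ is the reflection of $j$. We can place the line at most half a lattice spacing from $k$, so that $|j-\bar\jmath|\ge2|j-k|-1$. Thus $g(r)^2\le g(2r-1)$ for $r\geq1$, and iteration yields
\begin{equation}
g(r)\le\exp[-(r-1)/\xi].
\end{equation}
Inserting this bound for the primed weights in (\ref{crit}), we get
\[
\frac{L-1}{\xi'}\le2\Delta(2L+1)^2+2\ln(8L+4).
\]
The choice $L=\lceil\sqrt{\ln(1/\delta)/\delta}\,\rceil$ gives the second bound in (\ref{div}) and completes the proof of (III).

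\paragraph{Conclusion.}
We have shown that the sixteen-vertex model of square ASI has at most two pure periodic phases, related by arrow reversal. Its energy and vertex densities never jump, and its PM phase ends with a divergent correlation length and susceptibility. These properties were inferred in~\cite{Levis} from numerical and approximate calculations along the line (\ref{line}). They now hold rigorously on that line and for all weights with $a=b\ge e\ge d$. In particular, no tuning of the vertex energies within this range can produce a latent heat. A jump in measured densities would indicate either a lack of equilibrium or interactions that the model omits.

Three parts of the picture in~\cite{Levis} are not proved here. We have not shown that $m(\beta_c)=0$, and a jump of the order parameter without latent heat does occur in some long-range models~\cite{ACCN}. We have not excluded further transitions, necessarily without latent heat, in the window $0.70<\beta<1.41$. Finally, our bounds are compatible with the Ising exponents but do not determine them.

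For $c\geq 2a+d$, the proof of (I) used only the strictness of an even local weight, with no role for planarity or monotonicity. Strictness is a finite algebraic condition, so the same test can be tried on other island geometries and other frustrated magnets.

\end{document}
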